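\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Proj}{Proj}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[McAdam's theorem for divisorial filtrations]{An elementary proof of McAdam's theorem for rational divisorial filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cutkosky has shown that a rational divisorial filtration of a Noetherian local ring has maximal analytic spread exactly when the maximal ideal is an associated prime of one of its ideals. We give a short proof of this theorem in its full generality. Beyond basic commutative algebra, the proof uses only the Krull--Akizuki theorem and the dimension inequality.
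\end{abstract}

\maketitle

\section{Introduction}

Our terminology, and the standard results that we quote, are collected in Section \ref{SecNot}.

The following theorem of McAdam detects maximal analytic spread by means of associated primes.

\begin{Theorem}\label{ThmMcA}(\cite{McA}, Theorem 5.4.6 \cite{HS})
A proper ideal $I$ of a formally equidimensional local ring $R$ satisfies $\ell(I)=\dim R$ precisely when $m_R$ is associated to $R/\overline{I^n}$ for some $n$.
\end{Theorem}

Cutkosky recently extended this to rational divisorial filtrations, whose Rees algebras need not be Noetherian. Our purpose is to give a simpler proof of his theorem. This is done in Section \ref{SecProof}.

\begin{Theorem}\label{ThmMain}(Theorem 1.2 \cite{C3})
For a rational divisorial filtration $\cI=\{I_n\}$ of a $d$-dimensional Noetherian local ring $R$, these three conditions are equivalent.
\begin{enumerate}
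\item[1)] $\ell(\cI)=d$.
\item[2)] $m_R\in\Ass_R(R/I_n)$ for at least one $n>0$.
\item[3)] $m_R\in\Ass_R(R/I_n)$ for every sufficiently large $n$.
\end{enumerate}
\end{Theorem}

Rationality cannot be dropped, by Example 1.5 \cite{C1}. We use neither Theorem \ref{ThmMcA} nor Rees valuations, so Theorem \ref{ThmMcA} can still be recovered from Theorem \ref{ThmMain} as in Section 4 of \cite{C3}.

The difficult implication is that 2) implies 1). It was obtained in \cite{C1} for excellent local domains over which resolution of singularities is available. In \cite{C2}, alterations were used to treat equidimensional local rings essentially of finite type over an excellent local ring of dimension at most three.

The general proof in \cite{C3} is the closest to ours. It embeds a quotient of $R[\cI]/m_RR[\cI]$ in the graded ring of a valuation $v$ centered at $m_R$. After a completion, which makes the ring excellent, it realizes $v$ on a normal projective model and embeds this graded ring in the section ring of an ample divisor. It then constructs $d$ algebraically independent elements in the quotient, and concludes by a theorem of Kemper and Trung \cite{KT} on subalgebras of finitely generated algebras.

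We work instead with one affine chart of $\Proj R[\cI]$. We first choose a finitely generated $R$-algebra $B\subset\cO_v$ such that $\cO_v$ is integral over a localization of $B$. Clearing the denominators of its generators produces a chart whose image in $\cO_v$ lies between $B$ and $B[1/h]$ for some $h$. This image becomes integral over $B$ when one more element is inverted, and the required chain of primes comes from going up. Since integrality is all that is needed, it does not matter whether normalizations are finite. Completion, excellence, projective models, ample divisors and the theorem of Kemper and Trung all drop out of the argument.

Several ingredients are borrowed. The elements (\ref{eqh}) are a variant of the elements $f^pu_i^q$ of \cite{C3}, and our proof that 1) implies 3) is the one given there. Lemma \ref{LemBound} is due to Cutkosky and Sarkar \cite{CS}. Lemma \ref{LemModel} follows the usual proof that divisorial valuations are discrete (see Theorem 9.3.2 \cite{HS}). Lemma \ref{LemSpread} adapts a classical device from the study of the normal locus, in which one inverts an element to remove unwanted associated primes of a principal ideal. A similar device for arbitrary ideals is used in Section 2 of \cite{Mo}.

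\section{Notation and preliminaries}\label{SecNot}

We write $m_R$ for the maximal ideal of a local ring $R$, and $\kappa(\fp)$ for the residue field at a prime $\fp$. A valuation $v$ has valuation ring $\cO_v$, maximal ideal $m_v$ and residue field $\kappa(v)$. Throughout, $R$ is a Noetherian local ring of dimension $d$, and $k=R/m_R$. The next two definitions are those of \cite{C3}.

\begin{Definition}
Let $P$ be a minimal prime of $R$ with $\dim R/P=d$. Let $v$ be a valuation of the quotient field of $R/P$ which is nonnegative on $R/P$. We view $v$ as a function on $R$ taking the value $\infty$ on $P$, and call the prime $\fp=\{g\in R\mid v(g)>0\}$ its center. If
$$
\trdeg_{\kappa(\fp)}\kappa(v)=\hgt(\fp/P)-1,
$$
then $v$ is a divisorial valuation of $R$.
\end{Definition}

Such a valuation is discrete (Theorem 9.3.2 \cite{HS}), and we normalize it to have value group $\ZZ$. Its existence forces $d\ge1$.

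\begin{Definition}
A rational divisorial filtration of $R$ is a family $\cI=\{I_n\}_{n\ge0}$ of the form
\begin{equation}\label{eqPres}
I_n=\{g\in R\mid v_i(g)\ge na_i\mbox{ for }1\le i\le r\},
\end{equation}
where $r\ge1$, the $v_i$ are divisorial valuations of $R$, and $a_i\in\QQ_{>0}$.
\end{Definition}

This is a graded family of ideals, meaning that $I_0=R$ and $I_mI_n\subset I_{m+n}$ for all $m,n$. Any graded family $\cI$ has a Rees algebra and an analytic spread,
$$
R[\cI]=\sum_{n\ge0}I_nt^n\subset R[t],\qquad \ell(\cI)=\dim R[\cI]/m_RR[\cI].
$$

We quote three standard results.

\smallskip\noindent
\emph{The dimension inequality} (Theorem 15.5 \cite{M}). If $S\subset B$ are domains, $S$ is Noetherian, and $\fq$ is a prime of $B$ lying over the prime $\fp$ of $S$, then
$$
\hgt\fq+\trdeg_{\kappa(\fp)}\kappa(\fq)\le\hgt\fp+\trdeg_SB.
$$

\smallskip\noindent
\emph{The Krull--Akizuki theorem} (Theorem 11.7 \cite{M} and its corollary). The integral closure of a one-dimensional Noetherian local domain in its quotient field is a Dedekind domain with finitely many maximal ideals.

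\smallskip\noindent
\emph{The charts of} $\Proj$ (Proposition II.2.5 \cite{H} and its proof). Let $A$ be a nonnegatively graded ring, let $z\in A$ be homogeneous of positive degree, and let $A_{(z)}$ be the degree zero part of $A[1/z]$. Then $\fp\mapsto\fp A[1/z]\cap A_{(z)}$ is an order isomorphism from the homogeneous primes of $A$ not containing $z$ onto the primes of $A_{(z)}$. Corresponding primes have the same contraction to $A_0$.

\smallskip
We also need the upper bound for the analytic spread. We include a proof for completeness.

\begin{Lemma}\label{LemBound}(Lemma 3.6 \cite{CS})
If $\cI$ is a graded family with $I_n\subset m_R$ for all $n>0$, then $\ell(\cI)\le\dim R$.
\end{Lemma}

\begin{proof}
A chain of length $e$ of primes of $R[\cI]$ containing $m_R$ contracts to a chain of length $e$ in some finitely generated $R$-subalgebra $A'$. Let $Q$ be a minimal prime of $A'$ contained in every member of this chain. As $A'\subset R[t]$, we have $Q=A'\cap PR[t]$ for a minimal prime $P$ of $R$. If $P=m_R$, then $A'/Q=k$ and $e=0$. Otherwise $Q$ lengthens the chain. The dimension inequality for $R/P\subset A'/Q\subset(R/P)[t]$ then gives $e+1\le\dim R/P+1$.
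\end{proof}

\section{Proof of Theorem \ref{ThmMain}}\label{SecProof}

\begin{Lemma}\label{LemModel}
Let $S$ be a Noetherian local domain, and let $v$ be a divisorial valuation of $S$ with center $m_S$. Then there is a finitely generated $S$-algebra $B\subset\cO_v$ such that $\cO_v$ is integral over $B_{\fq}$, where $\fq=m_v\cap B$.
\end{Lemma}

\begin{proof}
Let $B_0$ be generated over $S$ by $\dim S-1$ elements of $\cO_v$ whose residues are algebraically independent over $S/m_S$. Let $L$ be the localization of $B_0$ at $m_v\cap B_0$. The dimension inequality gives $\dim L\le1$, and equality holds because $m_S\ne0$. By Krull--Akizuki, the integral closure $T\subset\cO_v$ of $L$ is a Dedekind domain with finitely many maximal ideals. One of them is $\fn=m_v\cap T$. The discrete valuation ring $T_{\fn}$ is contained in $\cO_v$ and has the same quotient field, so $T_{\fn}=\cO_v$.

Choose $y\in T\setminus\fn$ lying in all the other maximal ideals of $T$. Then $T[1/y]=T_{\fn}=\cO_v$. Put $B=B_0[1/y]$. The ring $B_{\fq}$ contains $L$ and $1/y$, so $T[1/y]$ is integral over it.
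\end{proof}

\begin{Lemma}\label{LemSpread}
Let $\fq$ be a prime of a Noetherian domain $B$, and let $0\ne h\in B$. Then there is $s\in B\setminus\fq$ such that every element of $B[1/h]$ which is integral over $B_{\fq}$ is integral over $B[1/s]$.
\end{Lemma}

\begin{proof}
The ideal $B\cap hB_{\fq}$ is finitely generated, so some $s\in B\setminus\fq$ multiplies it into $hB$. Then $B'=B[1/s]$ satisfies $B'\cap hB_{\fq}=hB'$. Hence if $y\in B_{\fq}$ and $h^jy\in B'$ with $j\ge1$, then $h^{j-1}y\in B'$. By induction on $j$,
\begin{equation}\label{eqCap}
B[1/h]\cap B_{\fq}\subset B'.
\end{equation}

Let $x\in B[1/h]$ satisfy a monic equation of degree $e$ over $B_{\fq}$. Choose $j$ with $h^jx^i\in B$ for $0\le i<e$. The equation shows that $h^jx^i\in B_{\fq}$ for all $i\ge0$, so $h^jx^i\in B'$ for all $i\ge0$ by (\ref{eqCap}). Thus $B'[x]\subset h^{-j}B'$. Since $B'$ is Noetherian, $B'[x]$ is a finite $B'$-module.
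\end{proof}

We turn to the theorem. Write $A=R[\cI]$, and fix a presentation (\ref{eqPres}) with $r$ as small as possible.

Each of 1) and 2) forces some $v_i$ to have center $m_R$. Indeed, suppose that none does. By prime avoidance, some $x\in m_R$ lies outside all the centers and all the minimal primes of $R$. Then $v_i(x)=0$ for every $i$, so $x$ is a nonzerodivisor on every $R/I_n$, and 2) fails. It also follows that $I_n\cap xR=xI_n$, so $A/xA$ is the Rees algebra of the family $\{I_n(R/xR)\}$. Since $x\in m_R$, this family has the same analytic spread as $\cI$. Lemma \ref{LemBound} gives $\ell(\cI)\le\dim R/xR<d$, so 1) fails too.

Thus, under either hypothesis, we may assume that $v=v_1$ has center $m_R$. Put $a=a_1$. By the minimality of $r$, there are $f\in R$ and an integer $N>0$ with
\begin{equation}\label{eqf}
v(f)<Na\quad\mbox{and}\quad v_i(f)\ge Na_i\mbox{ for }i>1.
\end{equation}
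(If $r=1$, take $f=1$.) Since $a$ is rational, we may replace $(f,N)$ by $(f^b,bN)$ for a suitable $b>0$ and assume that $\delta=Na-v(f)$ is a positive integer.

\medskip
We show that 2) implies 1). Let $P$ be the minimal prime on which $v$ is infinite, let $S=R/P$, and denote images in $S$ by a bar. Take $B=S[x_1,\ldots,x_e]\subset\cO_v$ and $\fq$ as in Lemma \ref{LemModel}. Choose a common denominator for the $x_j$, that is, elements $u\in m_R\setminus P$ and $u_j\in R$ with $x_j=\bar u_j/\bar u$. Then $c=v(u)$ is a positive integer. Set
\begin{equation}\label{eqh}
n=cN,\qquad h=f^cu^{\delta},\qquad h_j=f^cu^{\delta-1}u_j\quad(1\le j\le e).
\end{equation}
We have $v(h)=c(v(f)+\delta)=na$. Also $\bar h_j=\bar hx_j$, so $v(h_j)\ge na$. By (\ref{eqf}), every multiple of $f^c$ has $v_i$-value at least $na_i$ for $i>1$. Therefore $h$ and all the $h_j$ belong to $I_n$.

Let $z=ht^n\in A$. The chart $A_{(z)}$ maps to the quotient field of $S$ by $gt^{in}/z^i\mapsto\bar g/\bar h^i$, for $i\ge0$ and $g\in I_{in}$. Its image $E$ satisfies
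$$
B\subset E\subset\cO_v\cap B[1/\bar h].
$$
The first inclusion holds because $x_j=\bar h_j/\bar h$. The second holds because $\bar g\in B$ and $v(g)\ge ina=v(h^i)$ for $g\in I_{in}$. As $\cO_v$ is integral over $B_{\fq}$, Lemma \ref{LemSpread} provides $s\in B\setminus\fq$ such that every element of $E$ is integral over $B[1/s]$.

Now reduce modulo $m_v$. The image $D$ of $E$ in $\kappa(v)$ is a quotient of $A_{(z)}/m_RA_{(z)}$, and $D[1/s]$ is an integral extension of $(B/\fq)[1/s]$. The latter ring is a finitely generated domain over $k$. Its transcendence degree is $d-1$, since $\kappa(v)$ is algebraic over $\kappa(\fq)$. Hence
$$
\dim A_{(z)}/m_RA_{(z)}\ge\dim D[1/s]=\dim\,(B/\fq)[1/s]=d-1.
$$
So $A$ has a chain of length $d-1$ of homogeneous primes which contain $m_R$ and do not contain $z$. The maximal ideal $m_R+\sum_{i>0}I_it^i$ contains all of them, and it contains $z$. Adding it to the chain gives $\ell(\cI)\ge d$. By Lemma \ref{LemBound}, $\ell(\cI)=d$.

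\medskip
Next we show that 1) implies 3). For any $n>0$, let $g_n=f^{\lceil n/N\rceil}$. By (\ref{eqf}), $v_i(g_n)\ge na_i$ for $i>1$. Since $v\ge1$ on $m_R$, a power of $m_R$ multiplies $g_n$ into $I_n$. On the other hand $v(f)/N<a$, so for all large $n$
$$
v(g_n)\le\Big(\frac nN+1\Big)v(f)<na,
$$
and thus $g_n\notin I_n$. For these $n$, the class of $g_n$ generates a nonzero submodule of finite length of $R/I_n$. Hence $m_R\in\Ass_R(R/I_n)$.

\medskip
Since 2) is a special case of 3), Theorem \ref{ThmMain} is proved. \qed

\begin{thebibliography}{McA}

\bibitem[C1]{C1} S.D. Cutkosky, Analytic spread and associated primes of divisorial filtrations, arXiv:2204.03047.

\bibitem[C2]{C2} S.D. Cutkosky, The Rees algebra and analytic spread of a divisorial filtration, Adv. Math. 479 (2025), arXiv:2407.19585.

\bibitem[C3]{C3} S.D. Cutkosky, A general theorem on the analytic spread and associated primes of divisorial filtrations, arXiv:2611.21873.

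\bibitem[CS]{CS} S.D. Cutkosky and P. Sarkar, Analytic spread of filtrations and symbolic algebras, J. London Math. Soc. 106 (2022), arXiv:2104.14463.

\bibitem[H]{H} R. Hartshorne, Algebraic Geometry, Springer, 1977.

\bibitem[HS]{HS} C. Huneke and I. Swanson, Integral Closure of Ideals, Rings, and Modules, Cambridge University Press, 2006.

\bibitem[KT]{KT} G. Kemper and N.V. Trung, Krull dimension and monomial orders, J. Algebra 399 (2014), 782--800.

\bibitem[M]{M} H. Matsumura, Commutative Ring Theory, Cambridge University Press, 1986.

\bibitem[McA]{McA} S. McAdam, Asymptotic prime divisors and analytic spreads, Proc. Amer. Math. Soc. 80 (1980), 555--559.

\bibitem[Mo]{Mo} J. Monta\~no, The symbolic and divisorial analytic spreads are finite, arXiv:2608.31155.

\end{thebibliography}

\end{document}
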